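# A short proof of the Gaussian $L^2$ resolution of the massless field operator on $\mathbb R^6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Wang and Zhang proved that for $k\ge 6$ the Hodge Laplacians of the $k$-monogenic complex on $\mathbb R^6$ have bounded inverses in Gaussian $L^2$. They deduced that the complex is exact in $L^2$ and on polynomials. We prove these results from one commutator identity, the Cauchy–Schwarz inequality and the Hermite expansion. The proof treats all degrees at once, covers every $k\ge4$, and bounds the inverses by $1/2$.

## 1. The theorem

Capital indices run from 1 to 4, and $\partial_j=\partial/\partial x_j$ for $0\le j\le5$. Define $\nabla^{AB}=-\nabla^{BA}$ by

$$
\begin{aligned}
\nabla^{12}&=i\partial_0+\partial_5, &\nabla^{13}&=\partial_3+i\partial_4, &\nabla^{14}&=\partial_1+i\partial_2,\\
\nabla^{34}&=-i\partial_0+\partial_5, &\nabla^{24}&=-\partial_3+i\partial_4, &\nabla^{23}&=\partial_1-i\partial_2 .
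\end{aligned}
$$

Let $V_{p,q}=\odot^p\mathbb C^4\otimes\wedge^q\mathbb C^4$ be the space of tensors $f^{A_1\dots A_q}_{B_1\dots B_p}$ that are symmetric in the lower indices and antisymmetric in the upper ones. It carries the norm induced from $\otimes^{p+q}\mathbb C^4$.

Fix $k\ge4$. For $0\le l\le3$, let $\mathscr V_l\subset V_{k-l,l}$ be the kernel of the contraction $f\mapsto\sum_E f^{EA_2\dots}_{EB_2\dots}$. In particular $\mathscr V_0=V_{k,0}$. Put $L_l=L^2(\mathbb R^6,e^{-|x|^2}dx;\mathscr V_l)$. The *$k$-monogenic complex* is

$$
L_0\xrightarrow{\mathscr D_0}L_1\xrightarrow{\mathscr D_1}L_2\xrightarrow{\mathscr D_2}L_3\xrightarrow{\mathscr D_3}0,
\qquad
(\mathscr D_lf)^{A_1\dots A_{l+1}}_{B_2\dots B_{k-l}}=\sum_B\nabla^{B[A_1}f^{A_2\dots A_{l+1}]}_{BB_2\dots B_{k-l}},
\tag{1}
$$

where brackets denote the signed average over permutations. We check in §2 that this is a complex.

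The domain of $\mathscr D_l$ consists of the $f\in L_l$ for which the distribution $\mathscr D_lf$ lies in $L_{l+1}$. Thus $\mathscr D_l$ is closed and densely defined. Let $\mathscr D_l^*$ be its Hilbert space adjoint, and let

$$\Box_l=\mathscr D_{l-1}\mathscr D_{l-1}^*+\mathscr D_l^*\mathscr D_l,$$

defined wherever both compositions are defined.

**Theorem.** *Let $k\ge4$ and $l\in\{1,2,3\}$.*

**(a)** *Every $f\in\operatorname{Dom}\mathscr D_l\cap\operatorname{Dom}\mathscr D_{l-1}^*$ satisfies*
$$2\|f\|^2\le\|\mathscr D_lf\|^2+\|\mathscr D_{l-1}^*f\|^2 .$$

**(b)** *The operator $\Box_l$ has a bounded self-adjoint inverse $N_l$ with $\|N_l\|\le\frac12$. For all $f\in L_l$,*
$$\|\mathscr D_lN_lf\|^2+\|\mathscr D_{l-1}^*N_lf\|^2\le\tfrac12\|f\|^2 .$$

**(c)** *If $\mathscr D_lf=0$, then $u=\mathscr D_{l-1}^*N_lf$ satisfies $\mathscr D_{l-1}u=f$ and $u\perp\ker\mathscr D_{l-1}$. Hence (1) is exact.*

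**(d)** *If moreover $f$ is a polynomial of degree at most $m$, then $u$ is a polynomial of degree at most $m+1$. Hence (1) is also exact on polynomials.*

### Previous work

For $k\ge6$, with constants allowed to depend on $k$, parts (a)–(c) and polynomial exactness are Theorems 1.1–1.3 and Corollary 1.1 of Kang, Wang and Zhang [1]. Theirs is the only earlier proof of the $L^2$ statements that I know. It follows Wang's treatment [2] of the $k$-Cauchy–Fueter complex.

I keep their strategy for the estimate, which is to commute derivatives past their adjoints and absorb the trace part in a positive term. The notation of commuting and anticommuting variables is standard, and Wang [3] uses it for the $k$-Cauchy–Fueter complex. Fock space methods are also known for the Gaussian de Rham complex and the $\partial$-complex; see Yang [4] and Haslinger [5].

### What is new

The contribution is the following shorter proof.

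| In [1] | Here |
|---|---|
| Three separate tensor computations, for $l=1,2,3$ | One operator identity (Lemma 1) |
| Explicit formulas and norms for two trace projections | Cauchy–Schwarz for four terms (Lemma 2) |
| Mollification, Gaffney's theorem and Riesz representation | Inversion of finite matrices (§4) |
| Exactness of the symbol sequence and analytic elliptic regularity, to get polynomial solutions | Not needed, since the canonical solution is already a polynomial |

The proof also covers $k=4,5$, where [1] defines the complex but does not obtain the theorem. It uses no result of [1]–[5]. Beyond elementary Hilbert space theory, it needs only the fact that the Hermite polynomials form an orthogonal basis of Gaussian $L^2$.

## 2. Operator notation

In §§2–3 all functions are polynomials in $x$, and a star denotes the formal adjoint for the Gaussian inner product.

Take commuting variables $s_1,\dots,s_4$ and anticommuting variables $\theta_1,\dots,\theta_4$. Identify $f\in V_{p,q}$ with

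$$
\frac1{\sqrt{p!\,q!}}\sum f^{A_1\dots A_q}_{B_1\dots B_p}\,s_{B_1}\cdots s_{B_p}\,\theta_{A_1}\cdots\theta_{A_q}.
$$

The component belonging to a monomial $s^\alpha\theta^I$ occurs, up to sign, $p!\,q!/\alpha!$ times in the tensor. So the monomials $s^\alpha\theta^I/\sqrt{\alpha!}$, with $I$ increasing, are orthonormal. Consequently the adjoints of multiplication by $s_B$ and $\theta_A$ are the derivatives $d_B=\partial/\partial s_B$ and $\iota_A=\partial/\partial\theta_A$, and $\|\iota_A\|\le1$. On $V_{p,q}$ we have $\sum s_Bd_B=p$ and $\sum\theta_A\iota_A=q$.

For the Gaussian weight, $\partial_j^*=2x_j-\partial_j$, so $[\partial_i,\partial_j^*]=2\delta_{ij}$. Put $\Theta_{AB}=(\nabla^{AB})^*$. The coefficient vectors of the six operators $\nabla^{AB}$ with $A<B$ are orthogonal in $\mathbb C^6$ and have squared length 2. This gives the second of our three commutation rules:

$$
\begin{aligned}
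d_Bs_E&=s_Ed_B+\delta_{BE},\\
\nabla^{BA}\Theta_{EF}&=\Theta_{EF}\nabla^{BA}+4(\delta_{BE}\delta_{AF}-\delta_{BF}\delta_{AE}),\\
\theta_A\iota_F&=-\iota_F\theta_A+\delta_{AF}.
\end{aligned}
\tag{2}
$$

Operators acting on different groups of variables ($s$, $x$ or $\theta$) commute.

Define

$$
C=\sum_A d_A\iota_A,\qquad D=\sum_{A,B}d_B\nabla^{BA}\theta_A .
$$

On $V_{p,q}$, the operator $C$ is $\sqrt{pq}$ times the contraction. Likewise $D$ is $\sqrt{p(q+1)}$ times the operator in (1), since $d_B$ contributes the factor $\sqrt p$ and $\theta_A$ contributes $\sqrt{q+1}$.

A symmetric expression summed against an antisymmetric one vanishes. Therefore

$$
C^2=0,\qquad D^2=0,\qquad CD+DC=\sum_{A,B}\nabla^{BA}d_Ad_B=0 .
$$

By (2), $CC^*=\sum_A\iota_A\theta_A+\sum_{A,B}s_Bd_A(\delta_{AB}-\theta_B\iota_A)$. This is the classical Koszul identity

$$
CC^*+C^*C=p+4-q\qquad\text{on }V_{p,q}.
\tag{3}
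$$

It follows that (1) is a complex. Indeed, $D^2=0$ and $D$ preserves $\ker C$. If $f$ is $\mathscr V_3$-valued, then (3) gives $f=Cg$ with $g=C^*f/(k-2)$. Since $g$ has the top degree 4 in $\theta$, we get $Df=-CDg=0$.

Let $P$ be the pointwise orthogonal projection onto $\ker C$. For $\mathscr V_l$-valued $f$ and $p=k-l$, the normalization above gives

$$
Df=\sqrt{p(l+1)}\;\mathscr D_lf,\qquad PD^*f=\sqrt{(p+1)l}\;\mathscr D_{l-1}^*f .
\tag{4}
$$

The second formula is the adjoint of the first in degree $l-1$.

## 3. The estimate for polynomials

Put $T_B=\sum_A\nabla^{BA}\theta_A$ and $Z_A=\sum_B\nabla^{BA}d_B$.

**Lemma 1.** *On $V_{p,q}$-valued polynomials,*

$$
DD^*+D^*D=\sum_BT_BT_B^*+4(pq-C^*C)+\sum_AZ_A^*Z_A .
$$

*Proof.* Apply the three rules (2) in turn, one on each new line:

$$
\begin{aligned}
DD^*&=\sum(d_Bs_E)(\nabla^{BA}\Theta_{EF})(\theta_A\iota_F)\\
&=\sum T_BT_B^*+\sum(s_Ed_B)(\nabla^{BA}\Theta_{EF})(\theta_A\iota_F)\\
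&=\sum T_BT_B^*+4(pq-C^*C)+\sum(s_Ed_B)(\Theta_{EF}\nabla^{BA})(\theta_A\iota_F)\\
&=\sum T_BT_B^*+4(pq-C^*C)+\sum Z_A^*Z_A-D^*D .
\end{aligned}
$$

The third line uses $\sum s_Bd_B\theta_A\iota_A=pq$ and $\sum s_Ad_B\theta_A\iota_B=C^*C$. ∎

The first term on the right covers the loss in passing from $D^*$ to $PD^*$.

**Lemma 2.** *If $1\le l\le3$ and $f$ is a $\mathscr V_l$-valued polynomial, then*

$$\|(1-P)D^*f\|^2\le\sum_B\|T_B^*f\|^2 .$$

*Proof.* Put $g_B=T_B^*f$ and $w=(1-P)D^*f$. The operator $T_B^*=\sum_A\Theta_{BA}\iota_A$ anticommutes with $C$, so $Cg_B=0$. Since $D^*f=\sum s_Bg_B$ and $Cs_B=s_BC+\iota_B$, we have

$$Cw=CD^*f=\sum_B\iota_Bg_B .$$

Also $w$ takes values in $(\ker C)^\perp=\operatorname{im}C^*$, so $C^*w=0$. Its bidegree is $(p+1,l-1)$, where $p=k-l\ge1$. Hence (3) and Cauchy–Schwarz give

$$
(p+6-l)\|w\|^2=\|Cw\|^2=\Big\|\sum_{B=1}^4\iota_Bg_B\Big\|^2\le4\sum_B\|g_B\|^2 .
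$$

Finally, $p+6-l\ge4$. ∎

For such an $f$, apply Lemma 1 to $f$ and take the inner product with $f$. Use $Cf=0$ and subtract the inequality of Lemma 2. The result is

$$
\|Df\|^2+\|PD^*f\|^2\ \ge\ 4pl\,\|f\|^2+\sum_A\|Z_Af\|^2 .
\tag{5}
$$

Both $p(l+1)$ and $(p+1)l$ are at most $2pl$. So (4) and (5) give

$$
\|\mathscr D_lf\|^2+\|\mathscr D_{l-1}^*f\|^2\ge2\|f\|^2
\qquad\text{for all polynomials } f\in L_l .
\tag{6}
$$

## 4. Proof of the theorem

We drop the subscripts on operators, and $\mathscr D^*$ again denotes the Hilbert space adjoint.

Every polynomial $h$ lies in $\operatorname{Dom}\mathscr D^*$, and $\mathscr D^*h$ is given by the formal adjoint. To see this, take $\chi\in C_c^\infty(\mathbb R^6)$ equal to 1 near 0. The assertion holds for $\chi(x/R)h$ by the definition of distributional derivatives. It passes to the limit $R\to\infty$ by dominated convergence, since $\mathscr D^*$ is closed.

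Let $H_n$ be the span of the Hermite polynomials $(\partial^*)^\alpha1$ with $|\alpha|=n$, and put $H_{-1}=0$. Gaussian $L^2$ is the orthogonal sum of these finite-dimensional spaces, and $H_0\oplus\dots\oplus H_m$ is the space of polynomials of degree at most $m$. Write $f=\sum f_n$ for the corresponding expansion of $f\in L_l$.

We have $\partial_jH_n\subset H_{n-1}$ and $\partial_j^*H_n\subset H_{n+1}$. So $\mathscr D$ lowers the Hermite degree by one and $\mathscr D^*$ raises it by one. For $S=\mathscr D$ or $S=\mathscr D^*$, it follows that

$$
f\in\operatorname{Dom}S\iff\sum_n\|Sf_n\|^2<\infty,
\qquad\text{and then } Sf=\sum_nSf_n \ \text{ (an orthogonal sum).}
\tag{7}
$$

Indeed, suppose $f\in\operatorname{Dom}S$, and let $h$ have Hermite degree $n-1$ if $S=\mathscr D$, or $n+1$ if $S=\mathscr D^*$. Then

$$\langle Sf,h\rangle=\langle f,S^*h\rangle=\langle f_n,S^*h\rangle=\langle Sf_n,h\rangle,$$

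so the $Sf_n$ are the Hermite components of $Sf$. The converse holds because $S$ is closed.

**(a)** Apply (6) to each $f_n$ and sum, using (7).

**(b)** The operator $\Box$ maps the finite-dimensional space $H_n\otimes\mathscr V_l$ to itself. There it is self-adjoint, with eigenvalues at least 2 by (6). For $f\in L_l$, solve $\Box v_n=f_n$ in this space and put $Nf=v=\sum v_n$. Then $N$ is self-adjoint and $\|N\|\le\frac12$. Moreover,

$$
\begin{aligned}
\|\mathscr Dv_n\|^2+\|\mathscr D^*v_n\|^2&=\langle f_n,v_n\rangle\le\tfrac12\|f_n\|^2,\\
\|\mathscr D^*\mathscr Dv_n\|^2+\|\mathscr D\mathscr D^*v_n\|^2&=\|f_n\|^2,
\end{aligned}
$$

where the second line uses $\mathscr D^2=0$. By (7), $v\in\operatorname{Dom}\Box$ and $\Box v=f$. Summing the first line gives the stated bound. Since $\Box$ is injective by (a), $N$ is its inverse.

**(c)** Let $v=Nf$ and $u=\mathscr D^*v$. The element $f-\mathscr Du=\mathscr D^*\mathscr Dv$ lies both in $\ker\mathscr D$ and in $\operatorname{im}\mathscr D^*\subset(\ker\mathscr D)^\perp$. It is therefore zero. Also $u\in\operatorname{im}\mathscr D^*$, so $u\perp\ker\mathscr D$.

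**(d)** The operator $N$ preserves the Hermite degree, and $\mathscr D^*$ raises it by one. ∎

## 5. Ellipticity as a by-product

The proof above does not use ellipticity, which is Proposition 1.1 of [1]. The same computation proves it.

**Corollary.** *For $k\ge4$ and $\xi\in\mathbb R^6\setminus\{0\}$, the symbol sequence $0\to\mathscr V_0\to\mathscr V_1\to\mathscr V_2\to\mathscr V_3\to0$ of (1) at $\xi$ is exact.*

*Proof.* Substituting $\xi_j$ for $\partial_j$ turns $(\nabla^{AB})$ into

$$
M=\begin{pmatrix}0&a&b&c\\-a&0&\bar c&-\bar b\\-b&-\bar c&0&\bar a\\-c&\bar b&-\bar a&0\end{pmatrix},
\qquad a=i\xi_0+\xi_5,\quad b=\xi_3+i\xi_4,\quad c=\xi_1+i\xi_2 .
$$

This matrix satisfies $MM^*=|\xi|^2I$. Repeat §3 for vectors $f\in\mathscr V_l$, with $M^{AB}$ in place of $\nabla^{AB}$ and $\overline{M^{AB}}$ in place of $\Theta_{AB}$. These numbers commute, so the term $4(pq-C^*C)$ is absent from Lemma 1. Lemma 2 is unchanged.

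Since $\sum Z_A^*Z_A=|\xi|^2\sum s_Bd_B$, inequality (5) becomes

$$
|Df|^2+|PD^*f|^2\ge(k-l)\,|\xi|^2|f|^2 .
$$

This holds for $l=0$ as well, directly from Lemma 1, because then $D^*f=T_B^*f=0$. So a vector in the kernel of one symbol map that is orthogonal to the image of the preceding map must vanish. ∎

## References

[1] Q. Kang, W. Wang and Y. Zhang, *The resolution of Euclidean massless field operators of higher spins on $\mathbb R^6$ and the $L^2$ method*, arXiv:2105.04825.

[2] W. Wang, *On the weighted $L^2$ estimate for the $k$-Cauchy–Fueter operator and the weighted $k$-Bergman kernel*, arXiv:1704.02435.

[3] W. Wang, *Quaternionic projective invariance of the $k$-Cauchy–Fueter complex and applications I*, arXiv:2210.13902.

[4] Y. Yang, *Itô–Wiener chaos and the Hodge decomposition on an abstract Wiener space*, arXiv:1111.1295.

[5] F. Haslinger, *The $\partial$-complex on the Fock space*, arXiv:1805.04293.
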